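# Rank jumps on elliptic K3 surfaces: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garbagnati and Salgado proved that elliptic fibrations on K3 surfaces with Picard lattice $U\oplus\langle-2d\rangle$, $d\ne2,3$, have infinitely many Mordell–Weil rank jumps after a finite field extension, and that no extension is needed when $d\equiv3\pmod 4$. We give a short proof that uses no projective models, no ramification analysis and no genericity assumption. The proof of the first assertion is the same for all $d$, including $d=2,3$. One more paragraph extends that assertion to every elliptic K3 surface.

## 1. Introduction

Let $X$ be a K3 surface over a number field $k$. Let $\pi\colon X\to\mathbb P^1_k$ be an elliptic fibration with zero section $O$ and generic fibre $E/k(t)$. For a finite extension $l/k$, we say that $\pi$ has **rank jumps over $l$** if
$$\operatorname{rank}X_t(l)>\operatorname{rank}E(l(t))\qquad\text{for infinitely many }t\in\mathbb P^1(l).$$

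**Theorem.**

**(a)** *There is a finite extension $l/k$ over which $\pi$ has rank jumps.*

**(b)** *If $\operatorname{Pic}X=\operatorname{Pic}X_{\bar k}\cong U\oplus\langle-2d\rangle$, with $d\equiv3\pmod4$ and $d\neq3$, then $\pi$ has rank jumps over $k$.*

The main theorem of Garbagnati and Salgado [GS, Theorem 1.1] consists of (b), together with (a) for the geometric Picard lattices $U\oplus\langle-2d\rangle$ with $d\ne2,3$.

The equality of Picard groups in (b) says that the sections of $\pi$ are defined over $k$. This is the sense in which the proof in [GS] uses "field of definition", although their Convention 5.1 mentions only one section. If only the zero section is defined over $k$, then (b) applies over a quadratic extension. In that situation the assertion over $k$ itself is not proved in general, either in [GS] or here; see §6.

### Previous results

The proof in [GS] has three branches.

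- For $d=1$, it quotes the potential density theorem of Bogomolov and Tschinkel [BT].
- For even $d\ge4$, it uses a model of $X$ as a double cover of $\mathbb P^1\times\mathbb P^1$.
- For odd $d\ge5$, it uses a model as a double plane branched along a nodal sextic.

In the last two branches, the model shows that a bisection on a generic surface ramifies over a smooth fibre. An independence lemma of Pasten and Salgado [PS] then applies.

Elkies [E, §3], working on a particular K3 surface of Mordell–Weil rank 17, obtains rational bisections directly from Riemann–Roch. His construction carries over to odd $d\ge5$ and is the shortest I know for that case. He too argues for independence at the ramification points. It does not cover even $d$ or $d\le3$.

For K3 surfaces with a second genus one fibration, potential rank jumps are obtained in [Sa] and [PS], or by combining [GM] with [CT]. The last two approaches give a non-thin set of jumps, which we do not consider.

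### What is new

Two observations shorten the proof.

1. If $E$ has no 2-torsion, independence follows from a parity argument (Lemma 2). Ramification plays no role, so neither projective models nor genericity are needed.
2. The bisection may be taken on a torsor of order 2 instead of on $X$. There, a bisection of least degree has genus at most 1, and the parity condition holds automatically. This replaces all three branches above.

To my knowledge, (a) is new in this generality. It includes the cases $d=2,3$ and the four lattices of rank 4 left open in [GS, §5.1].

The idea of looking for curves on Tate–Shafarevich twists is from [BT]. The classes of square $0$ or $-2$ on twists of order 2 appear in van Geemen [vG]; compare [GS, Corollary 3.3]. In (b), the divisor class and the use of an odd intersection number are from [GS], and the Riemann–Roch step is as in [E]. No result of these four papers is assumed.

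Sections 3 and 4 contain the whole proof of the theorem of [GS]. Section 5 is needed only for the extension to all elliptic K3 surfaces.

## 2. Standard facts

Put $K=\bar k(t)$. On a surface fibred over $\mathbb P^1$, write $F$ for the class of a fibre. A *bisection* is a geometrically integral curve $M$ with $M\cdot F=2$. An elliptic curve over a function field $\bar k(B)$ is *constant* if it is isomorphic to the base change of an elliptic curve over $\bar k$.

**(F1) Riemann–Roch and adjunction.** Let $D$ be a divisor on a K3 surface with a genus one fibration. Then $D^2$ is even. If $D\cdot F>0$, then $h^0(-D)=0$, so $h^0(D)\ge2+D^2/2$. If moreover $D^2\ge-2$, then $D$ is therefore linearly equivalent to an effective divisor over the ground field. A geometrically integral curve $M$ has arithmetic genus $1+M^2/2$.

**(F2) Shioda–Tate** [Sh, Theorem 1.3]. The group $E(K)$ is the quotient of $\operatorname{Pic}X_{\bar k}$ by the subgroup generated by $O$ and the components of the fibres.

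**(F3) Specialization** [Si1, Theorem C]. Let $B$ be a smooth projective geometrically integral curve over a number field $l\subset\bar k$. Let $A/l(B)$ be an elliptic curve that is not constant over $\bar k(B)$. Then $A(l(B))\to A_b(l)$ is injective for all but finitely many $b\in B(l)$.

**(F4) Twists** [H, Ch. 11, §5, and Ch. 18, §1]. The everywhere locally trivial $E$-torsors over $K$ form a subgroup of $H^1(K,E)$ isomorphic to
$$\operatorname{Br}X_{\bar k}\cong(\mathbb Q/\mathbb Z)^{22-\rho},$$
where $\rho\le20$ is the geometric Picard number. Each such torsor is the generic fibre of a genus one fibration on a projective K3 surface over $\bar k$.

**(F5)** An elliptic curve over $\bar k$ has infinite rank [FJ]. Outside §5 we need only one point of infinite order, in this form: an integral curve over $\bar k$ of geometric genus at most 1 has infinitely many points over some number field.

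## 3. A criterion for rank jumps

**Lemma 1.** *Let $l/k$ be finite. Let $B\to\mathbb P^1_l$ be a double cover with involution $\sigma$, where $B$ is smooth, projective and geometrically integral, and $B(l)$ is infinite. Suppose that $E$ is not constant over $\bar k(B)$, and that some $R\in E(l(B))$ of infinite order satisfies $\sigma R=-R$. Then $\pi$ has rank jumps over $l$.*

*Proof.* No nonzero multiple of $R$ is fixed by $\sigma$. Hence $\operatorname{rank}E(l(B))>\operatorname{rank}E(l(t))$. Now apply (F3). ∎

**Lemma 2.** *Assume $E(K)[2]=0$. Let $l/k$ be finite, and let $Y\to\mathbb P^1_l$ be a genus one fibration whose generic fibre $C$ is an $E$-torsor. Let $M\subset Y$ be a bisection over $l$ such that $M(l)$ is infinite and*
$$M|_C\not\sim2(Q)\qquad\text{for every }Q\in C(l(t)).\tag{$*$}$$
*Then $\pi$ has rank jumps over $l$.*

*Proof.* An irreducible cubic stays irreducible over a quadratic extension, so $E(\bar k(M))[2]=0$. In particular, $E$ is not constant over $\bar k(M)$.

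Let $\sigma$ be the involution of $l(M)/l(t)$, and let $P\in C(l(M))$ be the generic point of $M$. The difference $R=P-\sigma P$ lies in $E(l(M))$ and satisfies $\sigma R=-R$.

Suppose that $R$ is torsion. Its order is then odd, say $2n+1$. The point $Q=P+nR$ satisfies
$$Q-\sigma Q=(2n+1)R=0,$$
so $Q\in C(l(t))$. Since $P=Q-nR$ and $\sigma P=Q+nR$, we get
$$M|_C=(P)+(\sigma P)\sim2(Q),$$
contrary to $(*)$. Thus $R$ has infinite order, and Lemma 1 applies to the normalization of $M$. ∎

## 4. Proof of the theorem of Garbagnati and Salgado

### 4.1. Part (a) when $E(K)[2]=0$

By (F4) there is a K3 surface $Y\to\mathbb P^1$ over $\bar k$ whose generic fibre $C$ is an $E$-torsor of order exactly 2. Then $C(K)=\varnothing$, so $Y$ has no section. Consequently, every effective divisor $D$ on $Y$ with $D\cdot F=2$ has a bisection among its components.

Such a divisor exists. Indeed, the torsor $\operatorname{Pic}^2_C$ has class $2[C]=0$, so it has a $K$-point. Since $\operatorname{Br}K=0$ by Tsen's theorem, this point is represented by a divisor of degree 2 on $C$. By Riemann–Roch on $C$ we may take that divisor effective, and its closure in $Y$ is the required $D$.

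Fix an ample class on $Y$, and choose a bisection $M$ of least degree. If $M^2\ge2$, then
$$(M-F)^2=M^2-4\ge-2,\qquad(M-F)\cdot F=2.$$
By (F1), $M-F$ is then equivalent to an effective divisor. That divisor contains a bisection of smaller degree than $M$, a contradiction. Hence $M^2\le0$, and $M$ has arithmetic genus at most 1.

By (F5) we can choose a finite extension $l/k$ over which $Y\to\mathbb P^1$, the torsor structure and $M$ are defined, and for which $M(l)$ is infinite. Condition $(*)$ holds because $C(l(t))$ is empty. Lemma 2 gives rank jumps over $l$. ∎

### 4.2. Picard number 3

Suppose that $\operatorname{Pic}X_{\bar k}\cong U\oplus\langle-2d\rangle$, with $d\ge1$. The sublattice spanned by $F$ and $O$ is unimodular, so it splits off. Comparing discriminants gives
$$\operatorname{Pic}X_{\bar k}=\langle F,O\rangle\oplus\mathbb Zv,\qquad v^2=-2d.$$

A reducible fibre has a component disjoint from $O$. Its class lies in $\mathbb Zv$ and has square $-2$. This forces $d=1$ and the class to be $\pm v$, so $E(K)=0$ by (F2). If there is no reducible fibre, (F2) gives $E(K)\cong\mathbb Z$.

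In both cases $E(K)[2]=0$. So §4.1 proves (a) for every $d$ and every elliptic fibration on $X$.

### 4.3. Part (b)

Now $d\ge7$, all geometric fibres are integral, and $v\in\operatorname{Pic}X$. A section over $\bar k$ has degree 1 on $F$ and square $-2$. Its class is therefore
$$S_n=O+dn^2F+nv\qquad\text{for some }n\in\mathbb Z.$$
Consider the class
$$D=\tfrac{d+3}{2}\,F+2O+v,\qquad D^2=-2,\qquad D\cdot F=2,\qquad D\cdot O=\tfrac{d-5}{2}.$$
By (F1), $D\sim M+jF$, where $j\ge0$ and $M$ is an effective divisor over $k$ with no components in fibres.

Suppose that $M_{\bar k}$ is a sum of two sections, possibly equal, of classes $S_m$ and $S_n$. Comparing coefficients gives $m+n=1$ and
$$\tfrac{d+3}{2}=j+d(m^2+n^2)\ge d,$$
which is false for $d>3$. Hence $M$ is a bisection.

Adjunction gives $-2\le M^2=-2-4j$. So $j=0$, and $M$ is a smooth curve of genus 0. Since $d\equiv3\pmod4$, the degree $M\cdot O=(d-5)/2$ is odd. A conic with a divisor of odd degree has a rational point, so $M\cong\mathbb P^1_k$.

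If $(*)$ failed, some class $M-2S_n$ would be a multiple of $F$. This is impossible, because its coefficient of $v$ is odd. Lemma 2, with $Y=X$ and $l=k$, gives rank jumps over $k$. ∎

**Remark.** For $d\ge4$, the same argument proves (a) without (F4). Replace $(d+3)/2$ by $e=\lfloor d/2\rfloor+2$, so that $D^2\in\{-2,0\}$. For $d\ge5$ we have $e<d$, so $M$ cannot split. For $d=4$ the only split member of $|D|$ is $S_0+S_1$, and $h^0(D)\ge2$ lets us avoid it. We obtain a bisection of genus at most 1 satisfying $(*)$.

Thus, among the cases of [GS], fact (F4) is needed only for $d=1$. There it replaces the main theorem of [BT], whose proof already uses these twists.

## 5. Part (a) in the presence of 2-torsion

Suppose that $E(K)[2]\ne0$. As $X$ is a K3 surface, $E$ is not constant over $K$, and it has an equation $y^2=x^3+a_4x+a_6$ with polynomial coefficients of degrees at most 8 and 12. A root of the cubic in $K$ is a polynomial of degree at most 4. Moving it to $0$ gives
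$$y^2=x(x^2+ax+b),\qquad a,b\in\bar k[t],\quad\deg a\le4,\quad\deg b\le8.$$
Factor $b=b_1b_2$ with $\deg b_i\le4$. For $u\in\bar k$, put
$$q_u=u^3b_1+u^2a+ub_2,\qquad R_u=\bigl(ub_1,\;b_1\sqrt{q_u}\bigr)\in E\bigl(K(\sqrt{q_u})\bigr).$$

Fix $t_0\in\bar k$ at which $b(a^2-4b)$ does not vanish. By (F5), there are infinitely many $u$ for which $ub_1(t_0)$ is the $x$-coordinate of a point of infinite order on $X_{t_0}$. For these $u$, reduction above $t_0$ shows that $R_u$ has infinite order.

Only finitely many $q_u$ are squares in $K$. Indeed, the points $R_u$ have bounded height, and a nonconstant elliptic curve over $K$ has only finitely many $K$-points of bounded height [Si2, Theorem III.5.4].

Choose $u$ such that $R_u$ has infinite order and $q_u$ is not a square. The smooth projective model $B$ of $w^2=q_u(t)$ has genus at most 1, and its involution negates $R_u$. Choose $l$ over which these data are defined and $B(l)$ is infinite. If $E$ is not constant over $\bar k(B)$, Lemma 1 finishes the proof.

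Otherwise $E\cong E_0$ over $\bar k(B)$, for some $E_0/\bar k$. By (F2) and (F5), we may enlarge $l$ so that $E_0$ and this isomorphism are defined over $l$ and $\operatorname{rank}E_0(l)>\operatorname{rank}E(K)$. For all but finitely many $t$ in the image of $B(l)$ we have $X_t\cong E_0$ over $l$, and the rank jumps at these $t$. This completes the proof of the Theorem. ∎

## 6. On the field of definition

Assume that $\operatorname{Pic}X_{\bar k}\cong U\oplus\langle-2d\rangle$ with $d$ as in (b), but only that $\pi$ and $O$ are defined over $k$. The Galois group acts on $v$, and hence on $E(K)\cong\mathbb Z$, through $\{\pm1\}$.

If the action is trivial, the section of class $S_1$ is defined over $k$, and the hypothesis of (b) holds. The proof in [GS] requires exactly this condition. Claim 1 in the proof of their Theorem 5.3 says that the bisection of class $D$ is defined over $k$, and that forces $v$ to be Galois invariant.

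Otherwise the action is through $\operatorname{Gal}(k(\sqrt c)/k)$ for some nonsquare $c\in k$. Then $X$ is the quadratic twist by $c$ of a surface $X'$ satisfying the hypothesis of (b). The bisection of class $D$ on $X$ is not defined over $k$, and (b) gives rank jumps over $k(\sqrt c)$.

There is also a sufficient condition over $k$ in this twisted case. Write the bisection on $X'$ as $w^2=q(t)$, with $\deg q\le2$. The proof of Lemma 2 shows that the quadratic twist of $E$ by $cq$ has positive rank over $k(t)$. By Lemma 1, $\pi$ has rank jumps over $k$ whenever the conic $w^2=cq(t)$ has a $k$-point. I make no claim over $k$ when it has none.

## References

[BT] F. Bogomolov and Yu. Tschinkel, *Density of rational points on elliptic K3 surfaces*, Asian J. Math. 4 (2000), 351–368.

[CT] J.-L. Colliot-Thélène, *Point générique et saut du rang du groupe de Mordell–Weil*, Acta Arith. 196 (2020).

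[E] N. D. Elkies, *An elliptic K3 surface $\mathcal X/\mathbb Q(t)$ with Mordell–Weil rank 17, I: Formulas for $\mathcal X$ and base changes of ranks 18 and 19*, arXiv:2608.25406.

[FJ] G. Frey and M. Jarden, *Approximation theory and the rank of abelian varieties over large algebraic fields*, Proc. London Math. Soc. (3) 28 (1974), 112–128.

[GM] D. Gvirtz-Chen and G. Mezzedimi, *Non-thin rational points for elliptic K3 surfaces*, arXiv:2404.06844.

[GS] A. Garbagnati and C. Salgado, *Rank jumps and multisections of elliptic fibrations on K3 surfaces*, arXiv:2505.15159.

[H] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[PS] H. Pasten and C. Salgado, *Non-thin rank jumps for double elliptic K3 surfaces*, Manuscripta Math. 175 (2024).

[Sa] C. Salgado, *On the rank of the fibers of elliptic K3 surfaces*, arXiv:1307.3994.

[Sh] T. Shioda, *On the Mordell–Weil lattices*, Comment. Math. Univ. St. Pauli 39 (1990), 211–240.

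[Si1] J. H. Silverman, *Heights and the specialization map for families of abelian varieties*, J. Reine Angew. Math. 342 (1983), 197–211.

[Si2] J. H. Silverman, *Advanced Topics in the Arithmetic of Elliptic Curves*, Graduate Texts in Mathematics 151, Springer, 1994.

[vG] B. van Geemen, *Some remarks on Brauer groups of K3 surfaces*, Adv. Math. 197 (2005), 222–247.
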